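\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unitary solutions of Painlev\'e VI]{A short proof that unitary solutions of a Painlev\'e VI equation have no real poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that unitary solutions of the Painlev\'e VI equation with parameter $(\frac98,\frac{-1}{8},\frac18,\frac38)$ have no poles in $\mathbb R\setminus\{0,1\}$. We give an elementary proof in two steps.

(i) A Wronskian shows that every pole is a zero of a twisted Eisenstein series of weight three.

(ii) On a suitably rotated rectangular lattice, the real part of this series is a nonzero multiple of a sum of positive terms.
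\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Painlev\'e VI equation
\begin{align}
\frac{d^2\lambda}{dt^2}={}&\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)\Big(\frac{d\lambda}{dt}\Big)^2-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\frac{d\lambda}{dt}\nonumber\\
&+\frac{\lambda(\lambda-1)(\lambda-t)}{t^2(t-1)^2}\Big[\frac98-\frac{t}{8\lambda^2}+\frac{t-1}{8(\lambda-1)^2}+\frac{3t(t-1)}{8(\lambda-t)^2}\Big],\label{pvi}
\end{align}
denoted by PVI$(\frac98,\frac{-1}8,\frac18,\frac38)$. For $\tau$ in the upper half plane $\mathbb H$, put $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$. Let $\wp(z)=\wp(z|\tau)$, $\zeta(z)$ and $\sigma(z)$ be the Weierstrass functions of $\Lambda_\tau$, and let $e_1,e_2,e_3$ be the values of $\wp$ at $\frac12,\frac\tau2,\frac{1+\tau}2$. A solution $\lambda(t)$ is lifted to the universal covering $\mathbb H$ of $\mathbb C\setminus\{0,1\}$ by
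\begin{equation}\label{lift}
t(\tau)=\frac{e_3-e_1}{e_2-e_1},\qquad \lambda(t)=\frac{\wp(p(\tau)|\tau)-e_1}{e_2-e_1}.
\end{equation}
By the Painlev\'e property, $\wp(p(\tau)|\tau)$ is meromorphic in $\mathbb H$. Its poles correspond to the poles of all the branches of $\lambda(t)$.

Outside a discrete set of $\tau$ we have $2p(\tau)\notin\Lambda_\tau$. There the solution has an associated generalized Lam\'e equation (GLE)
\begin{equation}\label{gle}
\begin{split}
y''(z)=\Big[&2\wp(z)+\tfrac34\big(\wp(z+p)+\wp(z-p)\big)\\
&+A\big(\zeta(z+p)-\zeta(z-p)\big)+B\Big]y(z),
\end{split}
\end{equation}
whose potential is an even elliptic function. The word ``associated'' refers to the following result.

\medskip
\noindent\textbf{Theorem A.} (\cite[\S1.3]{CKL-H}) \emph{Let $p=p(\tau)$ come from a solution of \eqref{pvi}. Near any $\tau$ with $2p(\tau)\notin\Lambda_\tau$, there are $A=A(\tau)$ and $B=B(\tau)$ such that \eqref{gle} has no logarithmic solutions at $\pm p$, and has a basis of solutions whose monodromy matrices are independent of $\tau$.}

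\begin{definition}
A solution $\lambda(t)$ of \eqref{pvi} is unitary if the monodromy group of its GLE is conjugate to a subgroup of $SU(2)$.
\end{definition}

Our purpose is to reprove the main theorem of Chen, Kuo and Lin \cite{CKL-I}.

\begin{theorem}\label{main}
Every branch of a unitary solution of PVI$(\frac98,\frac{-1}8,\frac18,\frac38)$ is holomorphic at every point of $\mathbb R\setminus\{0,1\}$.
\end{theorem}

The analogous statement for Hitchin's parameter $(\frac18,\frac{-1}8,\frac18,\frac38)$ is in \cite{CKLW}. The proof of Theorem \ref{main} in \cite{CKL-I} starts from Takemura's explicit formula \cite{Tak} for $\wp(p(\tau)|\tau)$. The denominator of that formula is
\begin{equation}\label{Z2}
Z^{(2)}_{r,s}(\tau)=Z^3-3\wp(\alpha)Z-\wp'(\alpha),
\end{equation}
where $\alpha=r+s\tau$, $Z=\zeta(\alpha)-r\eta_1-s\eta_2$, and $\eta_1,\eta_2$ are the quasi-periods of $\zeta$. The difficult input is the next result.

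\medskip
\noindent\textbf{Theorem B.} (\cite[\S2]{CL-E2}) \emph{If $(r,s)\in\mathbb R^2\setminus\frac12\mathbb Z^2$ and $\tau\in i\mathbb R_{>0}$, then $Z^{(2)}_{r,s}(\tau)\neq0$.}
\medskip

In \cite{CL-E2} this is deduced from two other theorems. Lin and Wang \cite{LW} showed that a zero of $Z^{(2)}_{r,s}$ gives a solution of $\Delta v+e^v=16\pi\delta_0$ on $\mathbb C/\Lambda_\tau$. Chen, Kuo and Lin \cite{CKL-16} excluded such solutions on rectangular tori by a long analysis of the Green function.

Later work offers another route. At a pole of $\lambda$, the GLE degenerates to a Lam\'e equation \cite{CKL-H}. Chen and Lin \cite{CL-S} used the spectral theory of finite-gap potentials to show that integral Lam\'e equations on rectangular tori never have unitary monodromy. Theorem \ref{main} has also been extended to the parameters $(\frac{(2N+1)^2}{8},\frac{-1}8,\frac18,\frac38)$, $N\in\mathbb N$, in \cite{CKL-II}, of which only the abstract was available for comparison.

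The proof below uses none of this, not even Takemura's formula. Beyond textbook complex analysis, it needs only the Painlev\'e property and Theorem A, which are required to state Theorem \ref{main}. The point is that the cubic expression \eqref{Z2} is six times a single absolutely convergent lattice sum $G_3$, whose real part on the imaginary axis is
\begin{equation}\label{key}
\operatorname{Re}G_3(ib)=-2\pi^3\sin(2\pi r)\sum_{k\in s+\mathbb Z,\ k\ne0}\frac{k^2}{\cosh(2\pi kb)-\cos(2\pi r)}.
\end{equation}

The tools themselves are old. Twisted lattice sums and their generating function go back to Eisenstein and Kronecker \cite{Weil}, and \eqref{key} comes from the Lipschitz summation formula. Our treatment of the GLE is a form of the Hermite--Krichever ansatz, which Takemura \cite{Tak} applied to this equation. Taking the Wronskian of the even and odd parts of a Floquet solution is a familiar device for the Lam\'e equation; see e.g.\ \cite[\S2]{CL-G}. What we add is the use of $G_3$ and of the sign in \eqref{key}, which we have not found in the literature on this problem.

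In \S2 we show that poles can occur only at zeros of $G_3$. In \S3 we prove \eqref{key} and Theorem \ref{main}. The results of \cite{CKL-I} on non-real poles are not treated here.

\section{Poles of solutions and zeros of an Eisenstein series}

For $(r,s)\in\mathbb R^2$, define a character $\chi$ of $\Lambda_\tau$ and the series $G_j$ by
\[
\chi(m+n\tau)=e^{2\pi i(nr-ms)},\qquad
G_j(\tau)=\sum_{\omega\in\Lambda_\tau\setminus\{0\}}\frac{\chi(\omega)}{\omega^j}\quad(j\ge3).
\]
These series converge absolutely and are holomorphic in $\mathbb H$. Note that $\chi^2\ne1$ exactly when $(r,s)\notin\frac12\mathbb Z^2$. We say that a function $u$ has \emph{multiplier} $\chi$ if $u(z+\omega)=\chi(\omega)u(z)$ for all $\omega\in\Lambda_\tau$. Since $|\chi|=1$, an entire function with multiplier $\chi$ is bounded, hence constant.

\begin{theorem}\label{formula}
For each unitary solution of \eqref{pvi}, there are $(r,s)\in\mathbb R^2\setminus\frac12\mathbb Z^2$ and a holomorphic function $c(\tau)$ in $\mathbb H$ such that
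\begin{equation}\label{wp}
3G_3(\tau)\,\wp(p(\tau)|\tau)=-c(\tau)G_3(\tau)-10G_5(\tau).
\end{equation}
In particular, every pole of $\wp(p(\tau)|\tau)$ is a zero of $G_3$.
\end{theorem}

\begin{proof}
Let $\tau$ range over a small disc $D\subset\mathbb H$ on which $2p(\tau)\notin\Lambda_\tau$.

\medskip
\textbf{Step 1.} We remove the branch points of the GLE. Let $V$ be the two-dimensional space of functions
\[
u(z)=\big(\wp(z)-\wp(p)\big)^{1/2}y(z),\qquad y\text{ a solution of \eqref{gle}}.
\]
At the points $\pm p+\Lambda_\tau$, the GLE has exponents $-\frac12,\frac32$ and no logarithms, while $\wp(z)-\wp(p)$ has simple zeros. So $u$ is holomorphic there. At $0$ the exponents $-1,2$ differ by an odd integer and the potential is even. The Frobenius method therefore gives solutions of the form $z^{-1}$ and $z^2$ times power series in $z^2$. Hence $V$ has a basis
\[
u_0=z^{-2}+O(1)\ \text{ (even)},\qquad u_1=z+O(z^3)\ \text{ (odd)}.
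\]
The same holds at every lattice point. Since $\mathbb C$ is simply connected, all elements of $V$ are single-valued and meromorphic in $\mathbb C$, with poles only in $\Lambda_\tau$.

The Wronskian of two solutions of \eqref{gle} is constant, so that of $u_0,u_1$ is a constant multiple of $\wp(z)-\wp(p)$. The leading terms give
\begin{equation}\label{wr}
u_0u_1'-u_0'u_1=3\big(\wp(z)-\wp(p)\big).
\end{equation}

\medskip
\textbf{Step 2.} We use unitarity. The translations by $1$ and by $\tau$ act on $V$ and commute. Their matrices are the monodromy matrices of \eqref{gle} along the two fundamental cycles, multiplied by the signs that the square root acquires along these cycles. By continuity these signs are constant for $\tau\in D$. So, in a suitable basis, the two matrices lie in $SU(2)$ and do not depend on $\tau\in D$. Diagonalizing them simultaneously, we find $(r,s)\in\mathbb R^2$, independent of $\tau\in D$, such that $V$ has a basis of two functions with multipliers $\chi$ and $\chi^{-1}$.

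The function $u_1$ does not have multiplier $\chi$. Otherwise, having no pole at $0$, it would be entire and hence constant, contrary to $u_1=z+O(z^3)$. This has two consequences. First, $\chi\neq\chi^{-1}$, since otherwise every element of $V$ would have multiplier $\chi$. Thus $(r,s)\notin\frac12\mathbb Z^2$. Second, the basis element with multiplier $\chi$ can be normalized as
\[
u=u_0+\kappa u_1=z^{-2}+O(1),\qquad\kappa\in\mathbb C.
\]

\medskip
\textbf{Step 3.} We identify $u$. The series
\[
f(z)=\frac1{z^2}+\sum_{\omega\in\Lambda_\tau\setminus\{0\}}\chi(\omega)\Big(\frac1{(z-\omega)^2}-\frac1{\omega^2}\Big)
\]
converges like that of $\wp$, and is holomorphic in $(z,\tau)$ for $z\notin\Lambda_\tau$. Its derivative $f'(z)=-2\sum_{\omega\in\Lambda_\tau}\chi(\omega)(z-\omega)^{-3}$ has multiplier $\chi$ and the same principal parts as $u'$. So $u'-f'$ is constant, and this constant is zero because $\chi\ne1$. Hence $u=f+c$ with $c$ independent of $z$.

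Choose $\omega\in\{1,\tau\}$ with $\chi(\omega)\ne1$. From $u(\omega/2)=\chi(\omega)u(-\omega/2)$ we get
\[
c=\frac{f(\omega/2)-\chi(\omega)f(-\omega/2)}{\chi(\omega)-1}.
\]
The right-hand side defines a holomorphic function $c(\tau)$ in all of $\mathbb H$.

\medskip
\textbf{Step 4.} We compare coefficients. Expanding $f$ at $0$ gives
\begin{equation}\label{exp}
u=z^{-2}+c+2G_3z+3G_4z^2+4G_5z^3+\cdots.
\end{equation}
The even and odd parts of $u$ are
\[
u_0=z^{-2}+c+O(z^2),\qquad \kappa u_1=2G_3z+4G_5z^3+O(z^5).
\]
In particular $\kappa=2G_3$. Multiplying \eqref{wr} by $\kappa$ and inserting these expansions, we obtain
\[
6G_3z^{-2}+2cG_3+20G_5+O(z^2)=6G_3\big(z^{-2}-\wp(p)+O(z^2)\big).
\]
The constant terms give \eqref{wp} in $D$. Both sides of \eqref{wp} are meromorphic in $\mathbb H$, so the identity holds throughout $\mathbb H$.
\end{proof}

\begin{remark}
The link with \eqref{Z2}, which is not needed for Theorem \ref{main}, is as follows. By the Legendre relation, the Kronecker function
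\[
\Phi(z)=\frac{\sigma(z+\alpha)e^{-(r\eta_1+s\eta_2)z}}{\sigma(z)\sigma(\alpha)}
=\frac1z\exp\Big(Zz-\frac{\wp(\alpha)}2z^2-\frac{\wp'(\alpha)}6z^3+\cdots\Big)
\]
has multiplier $\chi^{-1}$. Its coefficient of $z^2$ is $\frac16Z^{(2)}_{r,s}$. The argument of Step 3 applies to $-\Phi'(-z)$, which therefore has the expansion \eqref{exp}. Hence $Z^{(2)}_{r,s}=6G_3$, and Lemma \ref{sign} below also proves Theorem B.
\end{remark}

\section{The proof of Theorem \ref{main}}

Call a lattice \emph{rectangular} if it has an orthogonal basis.

\begin{lemma}\label{sign}
Let $\Lambda\subset\mathbb C$ be a rectangular lattice, and let $\chi$ be a character of $\Lambda$ with $|\chi|=1$ and $\chi^2\neq1$. Then $\sum_{\omega\in\Lambda\setminus\{0\}}\chi(\omega)\omega^{-3}\ne0$.
\end{lemma}

\begin{proof}
The value of $\chi$ on at least one vector of an orthogonal basis is not real. Divide the lattice by the other basis vector; this multiplies the sum by a nonzero constant. We may thus assume that
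\[
\Lambda=\mathbb Z+ib\mathbb Z,\quad b>0,\qquad\chi(m+inb)=e^{2\pi i(nr-ms)},\qquad\sin(2\pi r)\neq0.
\]
The sum is now $G_3(ib)$. Every term of the series in \eqref{key} is positive, so it suffices to prove \eqref{key}.

Summing by rows, we have
\[
G_3(ib)=\sum_{n\in\mathbb Z}e^{2\pi inr}R_n,\qquad R_n=\sum_{m\in\mathbb Z}\frac{e^{-2\pi ims}}{(m+inb)^3},
\]
where $m=0$ is omitted from $R_0$. The row $R_0=-2i\sum_{m\ge1}m^{-3}\sin(2\pi ms)$ is purely imaginary. For the other rows we use the Lipschitz formula
\[
\sum_{m\in\mathbb Z}\frac{e^{-2\pi ims}}{(m+w)^3}=4\pi^3i\sum_{k\in s+\mathbb Z,\ k>0}k^2e^{2\pi ikw},\qquad\operatorname{Im}w>0.
\]
This is Poisson summation for the function $x\mapsto\max(x,0)^2e^{2\pi ixw}$, whose Fourier transform is $\xi\mapsto[4\pi^3i(w-\xi)^3]^{-1}$. For $n\ge1$ it gives
\[
R_{\pm n}=\pm4\pi^3i\sum_{k\in s+\mathbb Z,\ \pm k>0}k^2e^{-2\pi|k|bn},
\]
where for $R_{-n}$ we first replace $m$ by $-m$. Taking real parts, we find
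\[
\operatorname{Re}G_3(ib)=-4\pi^3\sum_{k\in s+\mathbb Z,\ k\ne0}k^2\sum_{n\geq1}e^{-2\pi|k|bn}\sin(2\pi nr),
\]
an absolutely convergent double series. The inner sum is the imaginary part of a geometric series:
\[
\sum_{n\ge1}e^{-nx}\sin(n\theta)=\frac{\sin\theta}{2(\cosh x-\cos\theta)},\qquad x>0.
\]
This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda(t)$ be a unitary solution, and take any $\tau_0\in\mathbb H$ with $t(\tau_0)\in\mathbb R\setminus\{0,1\}$. The function $1-t(\tau)$ is the classical modular lambda function. It is real exactly on the $\Gamma(2)$-orbits of the three curves
\[
\operatorname{Re}\tau=0,\qquad\operatorname{Re}\tau=1,\qquad|\tau-\tfrac12|=\tfrac12;
\]
see \cite[Chapter 7, \S3]{Ahl}. On these curves, $\Lambda_\tau$ has the orthogonal basis $\{1,\tau\}$, $\{1,\tau-1\}$ and $\{\tau,\tau-1\}$, respectively. Points in the same orbit give proportional lattices, so $\Lambda_{\tau_0}$ is rectangular.

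Let $(r,s)\in\mathbb R^2\setminus\frac12\mathbb Z^2$ be given by Theorem \ref{formula}. Lemma \ref{sign} shows that $G_3(\tau_0)\neq0$, so $\wp(p(\tau)|\tau)$ is holomorphic at $\tau_0$ by \eqref{wp}. Since $e_1\ne e_2$, it follows from \eqref{lift} that the corresponding branch of $\lambda$ is holomorphic at $t(\tau_0)$. Every branch at every point of $\mathbb R\setminus\{0,1\}$ arises from such a $\tau_0$, and the theorem follows.
\end{proof}

\end{document}
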